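\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{properties}[equation]{Properties}
\newtheorem{notation}[equation]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dbm}{\mathrm{D}^{\mathrm{b}}_{\mathfrak{m}}}
\newcommand{\Dsg}{\mathrm{D}^{\mathrm{sg}}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
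\newcommand{\chtop}{\mathrm{ch}^{\mathrm{top}}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\pHS}{pHS}
\DeclareMathOperator{\im}{im}

\title[The Hodge structure of a singularity category via scaling]{A short proof of the Brown--Walker theorem on the Hodge structure of a singularity category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Walker proved that the primitive cohomology of a smooth projective hypersurface of even dimension is isomorphic, as a Hodge structure and compatibly with Chern characters, to the periodic cyclic homology of the singularity category of its affine cone. We give a short proof that uses neither matrix factorizations nor Griffiths' residue theory. The Hodge filtrations are compared by means of the scaling action on the cone. The same proof applies to complete intersections.
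\end{abstract}

\maketitle

\section{Introduction}

The periodic cyclic homology $HP_0(\cC)$ of a complex dg-category $\cC$ carries a filtration, which comes from negative cyclic homology, and a rational subspace, which comes from Blanc's topological $K$-theory \cite{blanc}. These are the ingredients of the noncommutative (nc) Hodge structure predicted by Katzarkov--Kontsevich--Pantev \cite{KKP} for smooth and proper $\cC$. If the Hodge classes of $\cC$ are spanned by Chern characters of classes in $K_0(\cC)$, one says that $\cC$ satisfies the \emph{nc Hodge condition}. For the derived category of a smooth projective variety, this is the Hodge conjecture \cite{lin}.

Singularity categories of hypersurfaces have been an important test of these ideas. Their $\Z/2$-graded Hochschild and periodic cyclic homology were computed in \cite{dyckerhoff, efimov}. The Hodge theory and topological $K$-theory of graded matrix factorizations were studied in \cite{BFK, BD}, and Favero--Kelly \cite{FK} recently restated the Hodge conjecture for a hypersurface in terms of such factorizations. The purpose of this paper is to give a short proof of a theorem of Brown and Walker \cite{BW} about the ungraded singularity category.

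\begin{notation}\label{notation}
Let $R = \C[x_0, \dots, x_{n+1}]/(f)$, where $n \ge 0$ is even and $f$ is a nonzero form of positive degree such that $X = \Proj(R)$ is smooth. Let $\fm = (x_0, \dots, x_{n+1})$ be the vertex of the cone $\Spec(R)$, and put $W = \Spec(R) \setminus \{\fm\}$. We write $j \colon W \to \Spec(R)$ for the inclusion, $p \colon W \to X$ for the canonical $\Gm$-bundle, and
\[
q \colon \Db(R) \to \Dsg(R) \coloneqq \Db(R)/\Perf(R)
\]
for the dg-quotient. All dg-categories are $\Z$-graded, and cyclic homology is taken over $\C$.
\end{notation}

\begin{thm}[\cite{BW} Theorem 1.2]\label{introthm}
The nc Hodge structure on $HP_0(\Dsg(R))$ is isomorphic to the Tate twist $H^n_\prim(X)(\tfrac n2)$ of the primitive cohomology of $X$, compatibly with topological Chern characters. The nc Hodge condition for $\Dsg(R)$ is equivalent to the Hodge conjecture for $X$.
\end{thm}

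We prove the full form of this result, for the same comparison map as in \cite{BW}; see Theorem~\ref{main} and Corollary~\ref{hodge}.

The main difficulty is to match the two filtrations. The proof in \cite{BW}, the only earlier one known to us, does so by computing both. It passes to matrix factorizations and their curved de Rham models, and it deduces their negative cyclic homology from \cite{dyckerhoff} through a Wang-type triangle. It then uses a formula from \cite{devissage} for a d\'evissage boundary map to match explicit cycles with rational forms on $\PP^{n+1}$, and concludes by Griffiths' theorem on the order of the pole \cite{griffiths}.

We need none of these steps. A dg-functor automatically respects the nc Hodge filtration, so it suffices to show that each functor in the diagram
\[
\begin{tikzcd}
\Perf(X) \ar[r, "\Phi"] \ar[dr, "p^*"'] & \Db(R) \ar[d, "j^*"] \ar[r, "q"] & \Dsg(R) \\
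& \Perf(W) &
\end{tikzcd}
\]
maps $F^sHP_0$ \emph{onto} $F^sHP_0$. Here $\Phi$ is obtained from the blow-up of the vertex. For $p^*$, the claim concerns $\Gm$-invariant differential forms on $W$. It follows for $\Phi$ because $j^*$ is bijective on $HP_0$. For $q$, the obstruction to lifting a class lies in $HN_{2s-1}(R)$. The automorphism $x_i \mapsto 2x_i$ acts on this group with eigenvalues among $2, 4, 8, \dots$, and it acts trivially on $HP_0(\Dsg(R))$. A suitable polynomial in this automorphism therefore removes the obstruction without changing the class.

The only facts about dg-categories that we quote are localization, $\A^1$-homotopy invariance, and the comparison theorems for smooth varieties. In particular, we do not quote d\'evissage for $HP$ or $\Ktop$. The one case that we need is proved in Lemma~\ref{vertex}.

Several ingredients come from earlier work. The comparison map through $W$ is due to Brown and Walker. So are Propositions~\ref{localization} and~\ref{onto} in substance, the argument that $p^*$ is onto, and the idea of comparing algebraic classes up to $\A^1$-homotopy \cite[Sections 2.4, 5.1, 5.2]{BW}. Lemma~\ref{graded} is the Swan--Weibel homotopy trick, which was applied to singularity categories in \cite{GS, PS}. Tabuada--Van den Bergh \cite{TVdB} deduced d\'evissage for smooth pairs from $\A^1$-homotopy invariance by way of an endomorphism algebra, and Lemma~\ref{vertex} adapts this idea to the vertex of a cone. The functor $\Phi$ is an ungraded form of the truncated global sections functor in \cite{orlov}. Finally, the decomposition of the cyclic homology of a graded ring by internal degree is classical; see \cite{goodwillie} and, for cones, \cite{CHWW}. Our main contribution is the comparison of filtrations in Section~\ref{filtrations}.

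The paper is organized as follows. Section~\ref{background} contains the definitions, the results we quote, and the precise statement. Section~\ref{intermediate} computes the homotopy invariants of $\Dsg(R)$ in degree $0$, and Section~\ref{proof} proves the theorem. Section~\ref{examples} records two consequences.

\section{Background}\label{background}

\subsection{Hodge structures and dg-categories}

We use the definitions of \cite[Section 2]{BW}. A \emph{pre-Hodge structure} is a finite dimensional $\Q$-vector space $V$ with a decreasing filtration $F^\bullet$ of $V_\C$ that goes from $V_\C$ to $0$ in finitely many steps. Its Tate twist $V(m)$ is the same space with $F^sV(m)_\C = F^{s+m}V_\C$, and its space of \emph{Hodge classes} is $\Hdg(V) = V \cap F^0V_\C$.

Let $\cC$ be a dg-category. We write $HN_*(\cC)$ for its negative cyclic homology and $u$ for the periodicity operator, of homological degree $-2$. The \emph{nc Hodge filtration} is
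\[
F^sHP_0(\cC) = \im\bigl(HN_{2s}(\cC) \to HP_{2s}(\cC) \xra{u^s} HP_0(\cC)\bigr).
\]
Let $V(\cC)$ be the image of the topological Chern character $\chtop \colon \Ktop_0(\cC)_\Q \to HP_0(\cC)$.

\begin{properties}\label{properties}
The following conditions may or may not hold for $\cC$.
\begin{enumerate}
\item $HP_0(\cC)$ is finite dimensional.
\item $F^sHP_0(\cC)$ is $0$ for $s \gg 0$ and is all of $HP_0(\cC)$ for $s \ll 0$.
\item The map $V(\cC) \otimes_\Q \C \to HP_0(\cC)$ is an isomorphism.
\end{enumerate}
\end{properties}

When they hold, $V(\cC)$ and $F^\bullet$ form a pre-Hodge structure $\pHS(\cC)$. The \emph{nc Hodge condition} then asks that the image of the Chern character $K_0(\cC)_\Q \to HP_0(\cC)$ be $\Hdg(\pHS(\cC))$.

\subsection{Standard results}

Let $K$ denote nonconnective algebraic $K$-theory and $KH$ homotopy $K$-theory. For an invariant $E$ and a ring or scheme $Z$, we write $E(Z) = E(\Perf(Z))$. Derived functors are regarded as morphisms in the homotopy category of dg-categories. We quote the following facts.

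\begin{enumerate}
\item[(A)] \emph{Localization.} Each of $KH$, $\Ktop$, $HN$, $HP$ inverts Morita equivalences and takes an exact sequence of dg-categories to a long exact sequence, naturally in the sequence. See \cite[Section 2]{tabuada}, \cite[Theorem 1.1(c)]{blanc}, and \cite[Section 1.5]{kellerexact}.

\item[(B)] \emph{Homotopy invariance.} Each of $KH$, $\Ktop$, $HP$ inverts $\cC \to \cC \otimes \C[t]$ for every $\cC$. See \cite[Sections 2 and 3]{tabuada} and \cite[Lemma 3.1]{AH}. Since $KH$ is the $\A^1$-localization of $K$, the natural map $K \to \Ktop$ factors naturally through $KH$.

\item[(C)] \emph{Cyclic homology of smooth schemes.} For $Z$ smooth and quasi-projective, there are isomorphisms, compatible with pullback,
\[
HN_{2s}(Z) \cong \bigoplus_i H^{2i}(Z, \Omega_Z^{\ge i+s}), \qquad HP_0(Z) \cong \bigoplus_i H^{2i}(Z, \Omega_Z^\bullet).
\]
Under them, the map defining $F^sHP_0(Z)$ is induced by the inclusions $\Omega_Z^{\ge i+s} \subseteq \Omega_Z^\bullet$. This is \cite[Section 5.2]{kellerschemes} combined with the Hochschild--Kostant--Rosenberg theorem, which identifies the sheafified Hochschild mixed complex with $(\Omega_Z^\bullet, 0, d)$; see \cite[Section 3.4]{loday} and \cite{weibel}.

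\item[(D)] \emph{$K$-theory and Chern characters.} The map $\chtop \colon \Ktop \to HP$ is natural, and its composition with $K \to \Ktop$ is the algebraic Chern character. For $Z$ as in (C), there are natural isomorphisms $K_*(Z) \cong KH_*(Z)$ and $\Ktop_*(Z) \cong KU^{-*}(Z)$, and $\chtop$ is the usual Chern character $KU^0(Z) \to H^{\even}(Z; \C)$. See \cite[Section 1]{TVdB} and \cite[Theorem 1.1, Proposition 4.32]{blanc}.
\end{enumerate}
In (D) and below, de Rham and singular cohomology are identified with the usual normalization by powers of $2\pi\sqrt{-1}$. This has no effect on filtrations.

Now let $X$ be as in Notation~\ref{notation}, with hyperplane class $h$. For $n \ge 2$, the primitive cohomology $H^n_\prim(X)$ is the kernel of $h$ on $H^n(X; \Q)$. For $n = 0$ it is the reduced cohomology, which we identify with the functions $X \to \Q$ whose values sum to zero. Let $T$ be the $\Q$-span of $1, h, \dots, h^n$. As $n$ is even, the Lefschetz hyperplane theorem and Poincar\'e duality give
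\begin{equation}\label{lefschetz}
H^{\mathrm{odd}}(X; \Z) = 0, \qquad \bigoplus_i H^{2i}(X; \Q)(i) = T \oplus H^n_\prim(X)(\tfrac n2).
\end{equation}
The second formula is a decomposition of Hodge structures. By (C) and (D), its left side is $\pHS(\Perf(X))$.

\subsection{The precise statement}

Let $E$ be $K$, $KH$, $\Ktop$, or $HP$. Since $W$ is smooth, $\Db(W) = \Perf(W)$. We show in Proposition~\ref{localization} that $j^* \colon E_0(\Db(R)) \to E_0(W)$ is an isomorphism. Following \cite[Section 2.4]{BW}, we may thus form the composition
\[
\rho \colon E_0(X) \xra{p^*} E_0(W) \xra{(j^*)^{-1}} E_0(\Db(R)) \xra{q} E_0(\Dsg(R)).
\]
Taking $E = HP$ and restricting to primitive cohomology gives a map
\[
\alpha \colon H^n_\prim(X)_\C \to HP_0(\Dsg(R)).
\]

\begin{thm}[\cite{BW} Theorem 2.23]\label{main}
In the setting of Notation~\ref{notation}, the following hold.
\begin{enumerate}
\item $\Dsg(R)$ has Properties~\ref{properties}.
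\item The diagram
\[
\begin{tikzcd}
K_0(X) \ar[r] \ar[d, "\rho"] & KU^0(X) \ar[r, "\chtop"] \ar[d, two heads, "\rho"] & H^{\even}(X; \C) \ar[d, two heads, "\rho"] \\
K_0(\Dsg(R)) \ar[r] & \Ktop_0(\Dsg(R)) \ar[r, "\chtop"] & HP_0(\Dsg(R))
\end{tikzcd}
\]
commutes, and its second and third vertical maps are onto. The groups $K_0(X)$ and $K_0(\Dsg(R))$ have the same image in $HP_0(\Dsg(R))$.
\item The map $\alpha$ is bijective and gives an isomorphism $H^n_\prim(X)(\tfrac n2) \cong \pHS(\Dsg(R))$ of pre-Hodge structures. Hence $\pHS(\Dsg(R))$ is a pure Hodge structure of weight $0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{hodge}
The nc Hodge condition for $\Dsg(R)$ is equivalent to the Hodge conjecture for $X$.
\end{cor}

\begin{proof}
Let $H$ be the space of Hodge classes of $X$, and let $I \subseteq H$ be the image of $K_0(X)_\Q$. The Hodge conjecture says that $I = H$. The Chern characters of the bundles $\OO_X(m)$ span $T$, so $T \subseteq I$. The map $\rho$ kills $T$ by Proposition~\ref{onto}. By \eqref{lefschetz} and Theorem~\ref{main}(3), it therefore identifies $H/T$ with $\Hdg(\pHS(\Dsg(R)))$. By Theorem~\ref{main}(2), it identifies $I/T$ with the image of $K_0(\Dsg(R))_\Q$.
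\end{proof}

\section{Some calculations with homotopy invariants}\label{intermediate}

In this section, $E$ denotes $KH$, $\Ktop$, or $HP$. In each case $E_{-1}(\C) = 0$, and the image of $1 \in K_0(\C)$ generates $E_0(\C)$ (as a vector space, if $E = HP$). We model $\Db(R)$ by the homologically bounded below complexes of finitely generated projective modules with bounded homology.

\subsection{The cone and its vertex}

\begin{lem}\label{graded}
Let $A$ be a dg-algebra that is a direct sum of subcomplexes $A_w$, for $w \ge 0$, with $A_wA_{w'} \subseteq A_{w+w'}$ and $A_0 = \C$. Then $E_*(\C) \to E_*(A)$ is an isomorphism.
\end{lem}

\begin{proof}
The evaluations $A[t] \to A$ at $t = 0$ and $t = 1$ are both left inverse to $A \to A[t]$, so by (B) they agree on $E_*$. Precompose them with the dg-algebra map $A \to A[t]$ that sends $a \in A_w$ to $at^w$. We find that $A \to A_0 \to A$ induces the identity of $E_*(A)$. The composition $A_0 \to A \to A_0$ is itself the identity.
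\end{proof}

The lemma applies to $R$. We next apply it to the Koszul dual of $R$. Let $\Dbm(R) \subseteq \Db(R)$ consist of the complexes whose homology is supported at $\fm$, and put $k = R/\fm$.

\begin{lem}\label{vertex}
The functor $\Perf(\C) \to \Dbm(R)$ sending $\C$ to $k$ induces an isomorphism on $E_*$.
\end{lem}

\begin{proof}
Let $P$ be the minimal graded free resolution of $k$. It generates $\Dbm(R)$ as a thick subcategory, so the inclusion of the one-object dg-category $\End_R(P)$ into $\Dbm(R)$ is a Morita equivalence.

Let $B_w \subseteq \End_R(P)$ and $M_w \subseteq \Hom_R(P, k)$ be the subcomplexes of maps that lower internal degree by $w$. As $P$ is a bounded below complex of graded free modules, the augmentation $P \to k$ induces quasi-isomorphisms
\[
\End_R(P) \to \Hom_R(P, k) \qquad \text{and} \qquad B_w \to M_w.
\]
Each $P_i$ is finitely generated, so $\Hom_R(P, k) = \bigoplus_w M_w$. Moreover $P_0 = R$, and $P_i$ is generated in positive degrees for $i > 0$. Thus $M_w = 0$ for $w < 0$, and $M_0$ is spanned by the augmentation. It follows that the inclusion of the dg-subalgebra
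\[
A = \C \cdot \id_P \oplus \bigoplus_{w > 0} B_w \subseteq \End_R(P)
\]
is a quasi-isomorphism. Now apply Lemma~\ref{graded} to $A$.
\end{proof}

\begin{prop}\label{localization}
\leavevmode
\begin{enumerate}
\item The map $j^* \colon E_0(\Db(R)) \to E_0(W)$ is an isomorphism. The same holds for $K_0$.
\item The sequence $E_0(\C) \to E_0(\Db(R)) \xra{q} E_0(\Dsg(R)) \to 0$ is exact, where the first map is induced by $\C \mapsto R$.
\end{enumerate}
\end{prop}

\begin{proof}
The category $\operatorname{coh}(W)$ is the Serre quotient of the category of finitely generated $R$-modules by those supported at $\fm$. Hence $\Dbm(R) \to \Db(R) \to \Db(W)$ is an exact sequence \cite[Theorem 3.2]{miyachi}. By (A) and Lemma~\ref{vertex}, we get an exact sequence
\[
E_0(\C) \to E_0(\Db(R)) \xra{j^*} E_0(W) \to 0
\]
whose first map is induced by $\C \mapsto k$. For $K_0$, this is the classical localization sequence for Grothendieck groups of coherent sheaves. A point of $X$ gives a line through the vertex, and so an exact sequence of $R$-modules $0 \to \C[t] \xra{t} \C[t] \to k \to 0$. Thus $[k] = 0$ in $K_0(\Db(R))$. By naturality of $K_0 \to E_0$, the first map vanishes, which proves (1).

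For (2), apply (A) to $\Perf(R) \to \Db(R) \to \Dsg(R)$, and use that $E_*(R) = E_*(\C)$ by Lemma~\ref{graded}.
\end{proof}

\subsection{The punctured cone}\label{punctured}

Let $Y \subseteq X \times \Spec(R)$ be the total space of $\OO_X(-1)$, that is, the closed subscheme of pairs $(x, v)$ with $v$ on the line $x$. The projection $\pi \colon Y \to X$ is a line bundle. The projection $\sigma \colon Y \to \Spec(R)$ is proper and is an isomorphism over $W$. It identifies $W$ with the complement of the zero section, on which $\pi$ restricts to $p$.

\begin{prop}\label{onto}
The maps $p^* \colon E_0(X) \to E_0(W)$ and $\rho \colon E_0(X) \to E_0(\Dsg(R))$ are onto. For $E = HP$, the kernel of $\rho$ is $T_\C$.
\end{prop}

\begin{proof}
For $E = KH$, the map $p^*$ is the composition $K_0(X) \cong K_0(Y) \to K_0(W)$, which is onto because $Y$ is smooth. For the other two invariants, use the Gysin sequences
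\begin{gather*}
KU^0(X) \xra{p^*} KU^0(W) \to KU^{-1}(X), \\
H^{2i-2}(X; \C) \xra{h} H^{2i}(X; \C) \xra{p^*} H^{2i}(W; \C) \to H^{2i-1}(X; \C).
\end{gather*}
Their last terms vanish by \eqref{lefschetz} and the Atiyah--Hirzebruch spectral sequence. So $p^*$ is onto in all three cases, and then so is $\rho$, by Proposition~\ref{localization}.

For $E = HP$, the same proposition shows that $\ker(\rho)$ is the preimage under $p^*$ of $\C \cdot 1$. By the second Gysin sequence, this is $\C \cdot 1 + h \cdot H^{\even}(X; \C)$. Since $h$ kills $H^n_\prim(X)$, it equals $T_\C$ by \eqref{lefschetz}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Comparing filtrations}\label{filtrations}

Fix $s \in \Z$. We follow $F^sHP_0$ through the three maps that make up $\rho$.

\begin{lem}\label{stepW}
We have $p^*(F^sHP_0(X)) = F^sHP_0(W)$.
\end{lem}

\begin{proof}
By (C), it suffices to show that $H^{2i}(X, \Omega_X^{\ge r})$ and $H^{2i}(W, \Omega_W^{\ge r})$ have the same image in $H^{2i}(W, \Omega_W^\bullet)$, for all $i$ and $r$. Since $p$ is affine, we may compute the hypercohomology groups on $W$ after applying $p_*$. The $\Gm$-action gives the complex $p_*\Omega_W^\bullet$ an internal grading, and
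\[
H^{2i}(X, p_*\Omega_W^{\ge r}) \to H^{2i}(X, p_*\Omega_W^\bullet)
\]
is a map of graded vector spaces. Its target lies in internal degree $0$, because $p^*$ is onto by Proposition~\ref{onto}. Its image is therefore the image of $H^{2i}(X, L^{\ge r})$, where $L^\bullet \subseteq p_*\Omega_W^\bullet$ is the summand of internal degree $0$.

Over the open set $U = \{x_l \ne 0\}$ of $X$, we have $p^{-1}(U) = U \times \Gm$ with fiber coordinate $x_l$. So a local section of $L^m$ is uniquely of the form $\omega + \frac{dx_l}{x_l} \wedge \eta$, with $\omega \in \Omega_X^m$ and $\eta \in \Omega_X^{m-1}$. Contraction with the Euler vector field sends this section to $\eta$, and it yields an exact sequence of complexes
\[
0 \to \Omega_X^{\ge r} \xra{p^*} L^{\ge r} \to \Omega_X^{\ge r-1}[-1] \to 0.
\]
By \eqref{lefschetz} and the Hodge decomposition, $H^b(X, \Omega_X^a) = 0$ when $a + b$ is odd. Hence $H^{2i-1}(X, \Omega_X^{\ge r-1}) = 0$, and $H^{2i}(X, \Omega_X^{\ge r}) \to H^{2i}(X, L^{\ge r})$ is onto.
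\end{proof}

\begin{lem}\label{stepR}
The map $(j^*)^{-1}p^*$ sends $F^sHP_0(X)$ onto $F^sHP_0(\Db(R))$.
\end{lem}

\begin{proof}
Let $\pi$ and $\sigma$ be as in Section~\ref{punctured}. Since $\sigma$ is proper, we have a functor
\[
\Phi = \mathbf{R}\sigma_* \circ \pi^* \colon \Perf(X) \to \Db(R).
\]
Since $\sigma$ is an isomorphism over $W$, we have $j^*\Phi \simeq p^*$. Thus $\Phi$ induces $(j^*)^{-1}p^*$ on $HP_0$. Both $\Phi$ and $j^*$ respect $F^s$, so
\[
p^*(F^sHP_0(X)) \subseteq j^*(F^sHP_0(\Db(R))) \subseteq F^sHP_0(W).
\]
By Lemma~\ref{stepW}, both inclusions are equalities. Apply $(j^*)^{-1}$ to the first.
\end{proof}

\begin{lem}\label{stepsg}
The map $q$ sends $F^sHP_0(\Db(R))$ onto $F^sHP_0(\Dsg(R))$.
\end{lem}

\begin{proof}
Let $\tau$ be the $\C$-algebra automorphism of $R$ given by $x_l \mapsto 2x_l$. Extension of scalars along $\tau$ acts on the sequence $\Perf(R) \to \Db(R) \to \Dsg(R)$. By (A), it acts $\C$-linearly on the exact sequence
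\begin{equation}\label{HNsequence}
HN_{2s}(\Db(R)) \xra{q} HN_{2s}(\Dsg(R)) \xra{\partial} HN_{2s-1}(R).
\end{equation}
We make two observations about the action of $\tau$.

First, \emph{$\tau$ acts as the identity on $HP_0(\Dsg(R))$.} Indeed, $\tau$ commutes with $j^*$ and $q$, and it acts on $W$ by an automorphism over $X$. Hence $\tau\rho = \rho$, and $\rho$ is onto by Proposition~\ref{onto}.

Second, \emph{$HN_{2s-1}(R)$ is spanned by eigenvectors of $\tau$ with eigenvalues $2^w$, $w \ge 1$.} To see this, let $HC$ denote ordinary cyclic homology, and consider the natural exact sequence \cite[Proposition 5.1.5]{loday}
\[
HC_{2s-2}(R) \to HN_{2s-1}(R) \to HP_{2s-1}(R).
\]
Its last term is $HP_{2s-1}(\C) = 0$ by Lemma~\ref{graded}, so the first map is onto. Each term of the cyclic complex of $R$ is a finite direct sum of tensor powers of $R$. Thus $HC_{2s-2}(R)$ is the direct sum of its parts of internal degree $w \ge 0$, and $\tau$ acts on the part of degree $w$ by $2^w$. The part of degree $0$ is $HC_{2s-2}(\C)$, which maps to $HN_{2s-1}(R)$ through $HN_{2s-1}(\C) = 0$. This proves the second observation.

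Now let $y \in F^sHP_0(\Dsg(R))$ be the image of $\xi \in HN_{2s}(\Dsg(R))$. Consider the polynomial
\[
g(z) = \prod_{w=1}^N \frac{z - 2^w}{1 - 2^w}.
\]
By the second observation, $\partial(g(\tau)\xi) = g(\tau)\partial\xi = 0$ for $N$ large. By \eqref{HNsequence}, the class $g(\tau)\xi$ then lifts to $HN_{2s}(\Db(R))$. By the first observation, its image in $HP_0(\Dsg(R))$ is $g(\tau)y = g(1)y = y$. So $y$ lies in $q(F^sHP_0(\Db(R)))$. The reverse inclusion holds because $q$ is a dg-functor.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with (2). The maps $p^*$, $j^*$, and $q$ are induced by dg-functors. Hence $\rho$ commutes with the natural transformations
\[
K_0 \to KH_0 \to \Ktop_0 \to HP_0,
\]
and so the diagram commutes, by (D). The two surjectivity claims are part of Proposition~\ref{onto}. Commutativity also gives inclusions
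\[
\im K_0(X) \subseteq \im K_0(\Dsg(R)) \subseteq \im KH_0(\Dsg(R))
\]
of images in $HP_0(\Dsg(R))$. They are equalities, because $K_0(X) = KH_0(X)$ maps onto $KH_0(\Dsg(R))$ by Proposition~\ref{onto}. This proves (2).

By Proposition~\ref{onto}, the map $\rho \colon H^{\even}(X; \C) \to HP_0(\Dsg(R))$ is onto with kernel $T_\C$. So $\alpha$ is bijective, by \eqref{lefschetz}. By (2), we have
\[
V(\Dsg(R)) = \rho\bigl(\chtop(KU^0(X)_\Q)\bigr) = \rho\bigl(H^{\even}(X; \Q)\bigr) = \alpha\bigl(H^n_\prim(X)\bigr).
\]
Since \eqref{lefschetz} is a decomposition of Hodge structures, Lemmas~\ref{stepR} and~\ref{stepsg} give
\[
F^sHP_0(\Dsg(R)) = \rho\bigl(F^sHP_0(X)\bigr) = \alpha\bigl(F^{s + n/2}H^n_\prim(X)_\C\bigr)
\]
for all $s$. Thus $\alpha$ carries the rational structure and the filtration of $H^n_\prim(X)(\tfrac n2)$ to those of $HP_0(\Dsg(R))$. This proves (1) and (3).
\end{proof}

\section{Examples}\label{examples}

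\begin{ex}[The Jacobian ring]
Let $e = \deg(f)$, and let $J$ be the quotient of $\C[x_0, \dots, x_{n+1}]$ by the partial derivatives of $f$. Griffiths \cite{griffiths} showed that $H^{n-b,b}_\prim(X) \cong J_{(b+1)e - n - 2}$ for $0 \le b \le n$. Combining this with Theorem~\ref{main} gives
\[
F^sHP_0(\Dsg(R)) / F^{s+1}HP_0(\Dsg(R)) \cong J_{(\frac n2 + 1 - s)e - n - 2} \qquad \text{for } |s| \le \tfrac n2.
\]
In \cite[Section 5]{BW}, such an isomorphism is obtained by direct calculation on the way to the theorem. That calculation also yields explicit de Rham cycles and a Wang-type triangle. These are not part of Theorem~\ref{main}, and our argument does not produce them.
\end{ex}

\begin{ex}[Complete intersections]
The proof used only that $R$ is a standard graded $\C$-algebra and that $X = \Proj(R)$ is nonempty, smooth, and satisfies \eqref{lefschetz}. These conditions hold for $R = \C[x_0, \dots, x_{n+c}]/(f_1, \dots, f_c)$ whenever $f_1, \dots, f_c$ is a regular sequence of forms defining a smooth subscheme $X \subseteq \PP^{n+c}$ of even dimension $n$. Theorem~\ref{main} and Corollary~\ref{hodge} therefore hold for these rings as well.
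\end{ex}

\end{document}
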